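\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\holim}{\operatornamewithlimits{holim}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\title{Deligne's conjecture for multiplicative $d$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study for Batanin's $d$-operads a question similar to that of \cite{DG} for multiplicative hyperoperads. A multiplicative $d$-operad determines a diagram over Joyal's category $\Theta_d$. We show that an explicit $E_{d+1}$-operad acts on the homotopy limit of this diagram, in spaces and in chain complexes over any commutative ring. This proves Deligne's conjecture for the Hochschild complex of a strict dg $d$-category, for every $d$. For $d=2$ we obtain the conjecture of Panero and Shoikhet that the deformation complex of a monoidal dg category is an $E_3$-algebra.
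\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper proves Deligne's conjecture for the Hochschild complex of a strict higher category, in every dimension.

The classical conjecture asks for an action of an $E_2$-operad on the Hochschild cochains of an associative algebra. McClure and Smith \cite{MS1,MS2} deduced it from a statement about operads. A non-symmetric operad $\cO$ with a map $Ass\to\cO$ has an associated cosimplicial object, and
\begin{equation}\label{classical}
\holim_{\Delta}\cO \quad\text{is an $E_2$-algebra.}
\end{equation}
Tamarkin \cite{Ta} and Batanin and Berger \cite{BB} recast the proof in terms of coloured operads.

For a dg $d$-category, the arguments of a cochain form a $d$-dimensional pasting diagram. The simplex category is then replaced by Joyal's category $\Theta_d$, and one expects an $E_{d+1}$-action. The first new case is $d=2$. Here the complex was introduced by Panero and Shoikhet \cite{PS}, who showed that it describes the infinitesimal deformations of a monoidal category. They proved that it is an $E_2$-algebra and conjectured that it is an $E_3$-algebra. Shoikhet \cite{Sh} then proposed an approach in all dimensions through $\Theta_d$-coloured analogues of Tamarkin's operad. In the version known to us, these operads rest on two combinatorial conjectures, which are verified for $d=2,3$.

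Several neighbouring statements are known. The Hochschild cohomology of an $E_d$-algebra is an $E_{d+1}$-algebra \cite{HKV,Lu}. This corresponds to having a single cell in each dimension below $d$. The Davydov-Yetter complex, in which the underlying category and the tensor product are not deformed, is an $E_3$-algebra by \cite{BD}.

We will prove the analogue of \eqref{classical} for every $d\geq 1$. If $\cO$ is a multiplicative $d$-operad in the sense of Batanin \cite{Ba}, then
\begin{equation}\label{higher}
\holim_{\Theta_d}\cO \quad\text{is an $E_{d+1}$-algebra.}
\end{equation}
No reducedness assumption is needed, the ground ring is arbitrary, and the operations are given by explicit formulas.

The plan resembles that of the triple delooping theorem of De Leger and Grego \cite{DG}, which builds on \cite{BDL}. They turn a multiplicative hyperoperad into a diagram over a category of trees, in which active and inert maps act by inserting the multiplication on the two sides of an operation \cite[Section 5.4]{DG}. Their homotopical input is a cofinality theorem. It is proved by splitting certain lifting categories into products and contracting the factors by induction \cite[Section 4]{DG}. We carry out similar steps for globular shapes. The definitions are recalled in Section \ref{secprelim}.

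In Section \ref{secoperations}, we restrict a multiplicative $d$-operad to the pasting diagrams which are rectangular grids. We show in Theorem \ref{thmaction} that the result is an algebra over a coloured operad $\cN$. An operation of $\cN$ is a $d$-tuple of lattice paths in which any two inputs are either separated in some direction or nested in all directions.

In Section \ref{seccofinality}, we compare $\cN$ with an $E_{d+1}$-operad in posets. Its elements are tuples of $d+1$ partial orders. The first $d$ orders record separation and the last one records nesting. Decompositions into contractible blocks go back to Berger \cite{Be1} and are used in \cite{MS2,BB}. Blocks indexed by tuples of orders, one for each direction, are close to those of \cite{Sh}. The advantage of grids is that each block is a product of one-dimensional blocks. This leads to Theorem \ref{thmcofinal}.

In Section \ref{secdeligne}, we deduce \eqref{higher} as Theorem \ref{thmmain} and apply it to dg $d$-categories and to monoidal dg categories. We end with the example of commutative algebras, which shows that the action does not in general extend to an $E_{d+2}$-action.

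Some questions remain. We bypass the two conjectures of \cite{Sh} and do not prove them. We allow non-strict monoidal categories, but we do not treat weak $d$-categories for $d\geq 3$. It would also be interesting to compare our action with the $E_2$-action of \cite{PS} and with the abstract structure on derived centres.

\section{Preliminaries}\label{secprelim}

We fix $d\geq 1$ and a commutative ring $\Bbbk$. An \emph{$E_n$-operad} is an operad connected by weak equivalences of operads to the little $n$-cubes operad, or to its singular chains. Spaces are compactly generated.

\subsection{The category $\Theta_d$}

We follow \cite{Be2}. The category $\Theta_0$ is terminal. An object of $\Theta_d$ has the form $[n](T_1,\dots,T_n)$ with $T_l\in\Theta_{d-1}$. A morphism
\[
[m](S_1,\dots,S_m)\to[n](T_1,\dots,T_n)
\]
consists of $\phi:[m]\to[n]$ in $\Delta$ and of morphisms $S_i\to T_l$ for $\phi(i-1)<l\leq\phi(i)$. It is \emph{active} if $\phi$ preserves the endpoints and all components are active. It is \emph{inert} if $\phi$ is the inclusion of an interval and all components are inert. Every morphism is uniquely an active morphism followed by an inert one. The category $\Theta_d$ is a full subcategory of the category of strict $d$-categories.

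We picture $T\in\Theta_d$ as a planar rooted tree of height at most $d$. A vertex of height less than $d$ with $n$ children has $n+1$ \emph{gaps} around these children. To give an inert map $U\to T$, one chooses a non-empty interval of gaps at the root and retains the children lying between its ends. One then repeats this at every retained vertex of height less than $d$. We call $U$ a \emph{subdiagram} and write $U\subset T$. The subdiagrams are the $d$-cells of the $d$-category $T$, identities included. A morphism $\phi:S\to T$ sends $U\subset S$ to a subdiagram $\phi U\subset T$, and restricts to an active map $U\to\phi U$.

For $1\leq j\leq d$, we write $U*_jV$ for the composite along a $(j-1)$-cell, in diagrammatic order. It is defined when $U$ and $V$ have the same intervals at heights less than $j-1$ and, at each retained vertex of height $j-1$, the interval of $U$ ends where the interval of $V$ begins. It is then the union of $U$ and $V$.

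Let $D=[1]([1](\cdots))$ be the $d$-globe. The subdiagrams of $T$ isomorphic to $D$ correspond to the vertices of height $d$. We call them \emph{top cells}. If $\alpha:S\to T$ is active, each top cell of $T$ lies in $\alpha c$ for exactly one top cell $c$ of $S$.

\subsection{Multiplicative $d$-operads}

Active maps are dual to maps of level trees. The following notion is therefore that of a $(d-1)$-terminal $d$-operad in \cite{Ba}.

\begin{definition}
A \emph{$d$-operad} $\cO$ in a symmetric monoidal category consists of objects $\cO(T)$ for $T\in\Theta_d$, a unit $1\in\cO(D)$ and, for each active $\alpha:S\to T$, a map
\[
\cO(S)\otimes\bigotimes_c\cO(\alpha c)\to\cO(T),\qquad (f,(g_c))\mapsto f\circ_\alpha(g_c),
\]
where $c$ runs over the top cells of $S$. We require $1\circ(g)=g$, $f\circ_{id}(1,\dots,1)=f$ and
\begin{equation}\label{assoc}
\bigl(f\circ_\alpha(g_c)\bigr)\circ_\beta(h_e)=f\circ_{\beta\alpha}\bigl(g_c\circ_{\beta|\alpha c}(h_e)_{e\subset\alpha c}\bigr)_c .
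\end{equation}
It is \emph{multiplicative} if it is given elements $m_T\in\cO(T)$ with $m_D=1$ and $m_S\circ_\alpha(m_{\alpha c})=m_T$.
\end{definition}

We write maps in terms of elements. All our formulas use each variable once and are deduced from these axioms, so they hold in any symmetric monoidal category. For complexes, Koszul signs are understood. We drop subscripts which are clear from the context.

\begin{example}\label{exstrict}
A dg $0$-category is a complex of $\Bbbk$-modules, and a \emph{dg $d$-category} is a small category enriched in dg $(d-1)$-categories. Thus a dg $d$-category $C$ has an underlying strict $(d-1)$-category $X$, and a complex of $d$-cells between any two parallel $(d-1)$-cells.

Let $\partial T$ be the $(d-1)$-category underlying $T$. For $x:\partial T\to X$ and $U\subset T$, let $C_x(U)$ be the complex of $d$-cells between the images of the source and of the target of $U$. We put
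\[
\End_C(T)=\prod_{x:\partial T\to X}\Hom\Bigl(\bigotimes_e C_x(e),\,C_x(T)\Bigr),
\]
where $e$ runs over the top cells of $T$. This is a $d$-operad, with
\[
(f\circ_\alpha(g_c))_x=f_{x\alpha}\circ\bigotimes_c(g_c)_{x|\alpha c}.
\]
Composition in $C$ makes it multiplicative.
\end{example}

\begin{example}\label{exmonoidal}
Let $C$ be a small monoidal dg category, not necessarily strict, and fix a bracketing for each multiple tensor product. Let $T=[k]([n_1],\dots,[n_k])$. A cochain of shape $T$ takes $k$ strings of morphisms $X_{i,0}\to\dots\to X_{i,n_i}$ and returns, multilinearly, a morphism $\bigotimes_iX_{i,0}\to\bigotimes_iX_{i,n_i}$.

Let $G$ be the groupoid generated by the associators and unitors under composition and tensor product. Call a cochain \emph{equivariant} if conjugating its inputs by isomorphisms $u_{i,l}:X_{i,l}\to X'_{i,l}$ of $G$ conjugates its output by $\bigotimes_iu_{i,0}$ and $\bigotimes_iu_{i,n_i}$. Let $\End_C(T)$ be the complex of equivariant cochains.

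We substitute cochains as before and rebracket the output. This preserves equivariance. The inputs of $f$ on the two sides of \eqref{assoc} differ by a rebracketing, so \eqref{assoc} follows from equivariance and Mac Lane's coherence theorem. Composition and tensor product again give a multiplicative structure. If $C$ is strict, this is Example \ref{exstrict} for a dg $2$-category with one object.
\end{example}

\subsection{Lattice paths and condensation}\label{subseccondensation}

We allow all finite non-empty linear orders as objects of $\Delta$. They are the colours of the \emph{lattice path operad} $\cL$ \cite{MS2,BB}. An element of $\cL(A_1,\dots,A_k;B)$ is a linear order on $W=A_1\amalg\dots\amalg A_k$ extending the given orders, together with a monotone map $\omega:W\to B$. We read $W$ as a word in the letters $1,\dots,k$. To substitute $(W_i,\omega_i)$ into the input $i$, one replaces each element of $A_i$ by its fibre under $\omega_i$. The unary operations form the category $\Delta$, so $\cL(-;B)$ is a $k$-fold simplicial set in arity $k$.

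We fix a functor $\delta$ on $\Delta^d$. For complexes, $\delta(B)$ is the tensor product of the normalised chains of the simplices $\Delta^{B^1},\dots,\Delta^{B^d}$. For spaces, it is the realisation of the nerve of $\Delta^d/B$. For a diagram $X$ over $\Delta^d$ and a $kd$-fold simplicial set $Y$, we put
\[
\Tot X=\Hom_{\Delta^d}(\delta,X),\qquad
\xi(Y)=\int^{A_1,\dots,A_k}Y(A_1,\dots,A_k)\cdot\delta(A_1)\otimes\dots\otimes\delta(A_k).
\]
We will use three standard facts.
\begin{itemize}
\item[(a)] $\Tot X$ is the normalised product total complex, respectively the Bousfield-Kan homotopy limit. It is a model for $\holim X$ and preserves objectwise weak equivalences. If $X$ is constant, evaluation $\Tot X\to X(*)$ at the terminal object is a weak equivalence.
\item[(b)] $\xi(Y)$ is the cellular chain complex of $|Y|$, respectively the realised nerve of the category of simplices of $Y$. The latter is naturally weakly equivalent to $|Y|$.
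\item[(c)] Let $\cN$ be a coloured operad whose category of unary operations is $\Delta^d$, and let $\xi_k(B)=\xi(\cN(-;B))$ in arity $k$. The objects $\Tot\xi_k$ form an operad, called the \emph{condensation} of $\cN$. It acts naturally on $\Tot X$ for every $\cN$-algebra $X$. See \cite{MS2} and \cite[Section 1]{BB}.
\end{itemize}

\section{Operations in a multiplicative $d$-operad}\label{secoperations}

Throughout this section, $\cO$ is a multiplicative $d$-operad.

\subsection{Multiplicative $d$-operads as diagrams over $\Theta_d$}

Let $U,V\subset T$ be such that $U*_jV$ is defined. For $f\in\cO(U)$ and $g\in\cO(V)$, we put
\[
f*_jg=m\circ(f,g)\in\cO(U*_jV).
\]
The substitution is along the active map from the diagram with two $*_j$-composable top cells. In particular $m_U*_jm_V=m_{U*_jV}$.

An active map $\beta:T\to T'$ and elements $h_e\in\cO(\beta e)$ define maps
\[
H:\cO(U)\to\cO(\beta U),\qquad H(f)=f\circ(h_e)_{e\subset U},
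\]
for all $U\subset T$. By \eqref{assoc},
\begin{equation}\label{functorH}
H(f*_jg)=H(f)*_jH(g).
\end{equation}

\begin{lemma}\label{lemproducts}
The products $*_j$ are associative and satisfy the interchange laws. If $U$ is an identity for $*_j$, then so is $m_U$.
\end{lemma}

\begin{proof}
Each law is carried by an object of $\Theta_d$ with one, three or four top cells. It holds there when all arguments are $m$. The general case follows by applying $H$, with the given arguments as the $h_e$. For the unit law, note that $H(m_U)=m_{\beta U}$ when $U$ has no top cells.
\end{proof}

We call $U\subset U'$ a \emph{$j$-extension} if $U'=L*_jU*_jR$. This means that $U$ and $U'$ have the same interval at every vertex retained by $U$ whose height is not $j-1$. The subdiagrams $L$ and $R$ are then unique.

\begin{lemma}\label{lemtheta}
There is a unique way to make $\cO$ a functor on $\Theta_d$ such that an active map $\alpha$ acts by $f\mapsto f\circ_\alpha(m_{\alpha c})$ and a $j$-extension acts by $f\mapsto m_L*_jf*_jm_R$.
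\end{lemma}

\begin{proof}
Let $U\subset U'$. Let $U^{(j)}$ have the intervals of $U$ at heights less than $j$ and those of $U'$ at the other heights. Then
\[
U=U^{(d)}\subset U^{(d-1)}\subset\dots\subset U^{(0)}=U'
\]
is the unique factorisation into a $d$-extension, followed by a $(d-1)$-extension, and so on. We let the inclusion act through this factorisation.

We claim that every chain of extensions from $U$ to $U'$ gives the same map. Two consecutive $j$-extensions can be merged by associativity, and trivial extensions act trivially. Now suppose that an $i$-extension $V\subset V'=L*_iV*_iR$ is followed by a $j$-extension $V'\subset L'*_jV'*_jR'$, where $i<j$. Both $L'$ and $R'$ agree with $V'$ at heights less than $j-1$. So they split along the same gaps, as $L'=L_1*_iL_2*_iL_3$ and $R'=R_1*_iR_2*_iR_3$. By interchange,
\[
m_{L'}*_j(m_L*_if*_im_R)*_jm_{R'}=m*_i(m_{L_2}*_jf*_jm_{R_2})*_im .
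\]
The right side is a $j$-extension followed by an $i$-extension. Hence any chain can be sorted into the one above. This proves functoriality for inert maps.

Functoriality for active maps follows from \eqref{assoc}. Finally, an active map $\beta$ sends $j$-extensions to $j$-extensions. By \eqref{functorH} with $h_e=m$, it commutes with their actions. This is the required compatibility with the active-inert factorisation.
\end{proof}

We write $\phi_*$ for the action of a morphism $\phi$, and $\iota_*$ for that of an unnamed inclusion. Note that $\phi_*m=m$.

\subsection{Pasting}

\begin{definition}
A \emph{stacking} of a sequence $U_1,\dots,U_r$ of subdiagrams of $T$ is a decomposition $T=S_1*_d\dots*_dS_r$ with $U_a\subset S_a$. Given a stacking and elements $f_a\in\cO(U_a)$, their \emph{pasting} is
\[
\langle f_1,\dots,f_r\rangle_T=\iota_*f_1*_d\dots*_d\iota_*f_r\in\cO(T).
\]
The pasting of the empty sequence is $m_T$.
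\end{definition}

\begin{lemma}\label{lempasting}
Pasting has the following properties. In each case the new sequence has a stacking.
\begin{enumerate}
\item It does not depend on the stacking.
\item Let $H$ be as in \eqref{functorH}, with $h_e=m$ for every top cell $e$ which lies in no $U_a$. Then $H\langle f_a\rangle_T=\langle Hf_a\rangle_{T'}$.
\item For every $\phi:T\to T'$, we have $\phi_*\langle f_a\rangle_T=\langle(\phi|U_a)_*f_a\rangle_{T'}$.
\item A term $f_a=\langle g_1,\dots,g_s\rangle_{U_a}$ can be replaced by the terms $g_1,\dots,g_s$. In particular, a term $m_{U_a}$ can be deleted.
\item Suppose that $T=T_-*_jT_+$ with $j<d$, and that one of $U_a,U_{a+1}$ lies in $T_-$ and the other in $T_+$. Then $f_a$ and $f_{a+1}$ can be exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A stacking is given by functions $s_0\leq\dots\leq s_r$ which choose a gap at every vertex of height $d-1$. The functions $s_0$ and $s_r$ choose the extreme gaps, and the intervals of $U_a$ must lie between $s_{a-1}$ and $s_a$. The pointwise minimum of two stackings is a stacking. So it suffices to compare stackings $s\leq s'$.

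We replace $s_a$ by $s'_a$ for $a=r-1,\dots,1$ in turn. Each step moves a subdiagram $M$ from the beginning of $S_{a+1}$ to the end of $S_a$. By Lemma \ref{lemtheta}, both pastings equal $\dots*_d\iota_*f_a*_dm_M*_d\iota_*f_{a+1}*_d\cdots$.

(2) The element $\iota_*f_a$ is obtained from $f_a$ by multiplying with elements $m_L$. The top cells of $L$ lie in $S_a$ but not in $U_a$, hence in no $U_b$. Therefore $H(m_L)=m$, and we apply \eqref{functorH}.

(3) For active maps this follows from (2). It remains to treat a $j$-extension $T'=L*_jT*_jR$. If $j=d$, we add $L$ to $S_1$ and $R$ to $S_r$. If $j<d$, we write $L=L_1*_d\dots*_dL_r$ and $R=R_1*_d\dots*_dR_r$, padding with identities. The subdiagrams $L_a*_jS_a*_jR_a$ form a stacking in $T'$, and the formula is the interchange law.

(4) By (3), we have $\iota_*f_a=\langle g_1,\dots,g_s\rangle_{S_a}$, and we use the associativity of $*_d$. If $s=0$, we merge $S_a$ with a neighbour, if it has one.

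(5) The subdiagram $S=S_a*_dS_{a+1}$ splits as $S_-*_jS_+$ with $S_\pm\subset T_\pm$. Push the two elements forward to $f\in\cO(S_-)$ and $g\in\cO(S_+)$. Their pastings in $S$, in the two orders, are
\[
(f*_jm)*_d(m*_jg)\quad\text{and}\quad(m*_jg)*_d(f*_jm),
\]
where each $m$ is an identity for $*_d$. Both equal $f*_jg$. We conclude by (4).
\end{proof}

\subsection{Configurations of grids}

A \emph{grid} is an object $W=(W^1,\dots,W^d)$ of $\Delta^d$. A \emph{subgrid} $A\subset W$ consists of non-empty subsets $A^j\subset W^j$. It is a \emph{box} if these are intervals, and a \emph{cell} if they are intervals with two elements. We write $[A]$ or $[A]_W$ for the smallest box containing $A$.

The functor $\theta:\Delta^d\to\Theta_d$ is defined inductively by
\[
\theta([n],W')=[n](\theta W',\dots,\theta W').
\]
It sends boxes to subdiagrams and inclusions $A\subset[A]$ to active maps. It identifies the cells of $W$ with the top cells of $\theta W$. We abbreviate $\cO(\theta W)$ to $\cO(W)$.

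For boxes, we write $U\leq_jV$ if $\max U^j\leq\min V^j$. They are \emph{side by side} if $U\leq_jV$ or $V\leq_jU$ for some $j<d$. A sequence of boxes is \emph{admissible} if, whenever $U$ precedes $V$, they are side by side or $U\leq_dV$. Admissibility is preserved by maps of grids, and by replacing a box with an admissible sequence inside it.

\begin{lemma}\label{lemadmissible}
Every admissible sequence has a stacking. A family of pairwise disjoint boxes has an admissible order, even after adding all the cells which lie in none of them. The pasting over a family of pairwise disjoint boxes is the same for all admissible orders.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of height $d-1$ in $\theta W$. Its gaps form the set $W^d$. No two boxes retaining $v$ are side by side, so their intervals at $v$ come in the order of the sequence. For $0<a<r$, let $s_a(v)$ be the largest gap used at $v$ by the first $a$ boxes, or $\min W^d$ if there is none. This defines a stacking.

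Now consider the enlarged family. Any two of its members are comparable for some $\leq_j$. If they are not side by side, they are comparable for $\leq_d$ and the values of $\min U^d+\max U^d$ are distinct. Indeed, a cell has two elements in direction $d$, and two of the original boxes must then be disjoint in direction $d$. So ordering by these values is admissible.

Two admissible orders of the original family can only disagree on pairs which are side by side. They are therefore connected by exchanges of adjacent pairs of this kind, and Lemma \ref{lempasting}(5) applies.
\end{proof}

\begin{definition}
Let $A_1,\dots,A_k$ be subgrids of $W$ such that $A_1^j,\dots,A_k^j$ are pairwise disjoint for every $j$. We say that $A_i$ and $A_l$ are \emph{separated} if $[A_i]\cap[A_l]=\varnothing$. We say that $A_l$ is \emph{nested} in $A_i$ if $l\neq i$ and $A_l\subset[c]_W$ for some cell $c$ of $A_i$. In that case $A_l$ is \emph{inside} $c$. The family is a \emph{configuration} if any two members are separated or nested.
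\end{definition}

Nesting is a strict partial order, and the maximal members are pairwise separated. Every other member is inside exactly one cell of exactly one maximal member. Given $f_i\in\cO(A_i)$, we define $\ev_W(f_1,\dots,f_k)\in\cO(W)$ by induction on $k$:
\begin{equation}\label{evaluation}
\begin{aligned}
\ev_W(f_1,\dots,f_k)&=\langle F_i\mid A_i\text{ maximal}\rangle_W,\\
F_i&=f_i\circ(E_c)_c\in\cO([A_i]),\\
E_c&=\ev_{[c]}(f_l\mid A_l\text{ inside }c).
\end{aligned}
\end{equation}
Here $c$ runs over the cells of $A_i$. For $k=0$ the result is $m_W$.

\begin{lemma}\label{lemnatural}
Let $(A_i)$ be a configuration in $W$. Let $\gamma:W\to\bar W$ be a map of grids such that the images $\bar A_i=\gamma(A_i)$ remain pairwise disjoint in each direction. Then $(\bar A_i)$ is a configuration and
\[
\gamma_*\ev_W(f_i)=\ev_{\bar W}\bigl((\gamma|A_i)_*f_i\bigr).
\]
\end{lemma}

\begin{proof}
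The map $\gamma$ preserves strict inequalities between elements of different members, so it preserves separation and nesting. We argue by induction on $k$, and put bars on the terms of \eqref{evaluation} for $\bar W$.

By Lemma \ref{lempasting}(3), it suffices to prove $\gamma_*F_i=\bar F_i$ for each maximal member. By \eqref{assoc}, both sides are obtained by substitution in $f_i$. At a cell $c$ of $A_i$, the substituted elements are
\[
\gamma_*E_c\quad\text{and}\quad m_{\gamma(c)}\circ(\bar E_{\bar c})_{\bar c\subset\gamma(c)} .
\]
Since $A_i\to\bar A_i$ is onto, $\gamma(c)$ is either a cell of $\bar A_i$ or a box with no cells. In the first case the two elements agree by induction. In the second case $\gamma$ collapses a side of $[c]$, so no member is inside $c$ and both elements are $m$.
\end{proof}

\begin{lemma}\label{lemsubstitution}
Let $(A_1,\dots,A_k)$ be a configuration in $W$, and $(C_1,\dots,C_r)$ a configuration in the grid $A_1$. Then $(C_1,\dots,C_r,A_2,\dots,A_k)$ is a configuration in $W$, and
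\[
\ev_W\bigl(\ev_{A_1}(g_1,\dots,g_r),f_2,\dots,f_k\bigr)=\ev_W(g_1,\dots,g_r,f_2,\dots,f_k).
\]
\end{lemma}

\begin{proof}
Let $l\geq2$. If $A_1$ is separated from $A_l$ or nested in it, the same holds for every $C_n$. If $A_l$ is inside a cell $e$ of $A_1$, then it is nested in $C_n$ when $e\subset[C_n]$, and separated from $C_n$ otherwise. So the new family is a configuration.

Write $A=A_1$. First assume that $[A]=W$, so that all other $A_l$ are nested in $A$. With $E_e$ as in \eqref{evaluation}, we have to prove
\begin{equation}\label{keyclaim}
\ev_A(g)\circ(E_e)_e=\ev_W(g,f).
\end{equation}
We use induction on $r$. By definition, $\ev_A(g)$ is the pasting of the elements
\[
G_n=g_n\circ\bigl(\ev_{[c]_A}(g)\bigr)_c
\]
for the maximal $C_n$. Here and below, we keep only the arguments lying inside the cell under consideration.

By Lemma \ref{lemadmissible} and Lemma \ref{lempasting}(4), we may add a term $m_e$ for every cell $e$ of $A$ which lies in no $[C_n]$. By Lemma \ref{lempasting}(2), the left side of \eqref{keyclaim} is then the pasting in $W$ of the $E_e$ for these cells and of the elements $G_n\circ(E_e)_{e\subset[C_n]}$. By \eqref{assoc} and the induction hypothesis for $[c]_A\subset[c]_W$,
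\[
G_n\circ(E_e)=g_n\circ\bigl(\ev_{[c]_A}(g)\circ(E_e)\bigr)_c=g_n\circ\bigl(\ev_{[c]_W}(g,f)\bigr)_c .
\]
Each remaining $E_e$ is itself a pasting, which we expand by Lemma \ref{lempasting}(4). We obtain an admissible sequence with one term for each maximal member of the new configuration. The terms are those prescribed by \eqref{evaluation}. This proves \eqref{keyclaim}.

In general, if $A$ is maximal, we apply \eqref{keyclaim} in $[A]$ and expand the resulting pasting by Lemma \ref{lempasting}(4). If $A$ is not maximal, it is inside a cell $c$ of a maximal member. We then conclude by induction on $k$, applied in $[c]$.
\end{proof}

\subsection{The operad $\cN$}

The colours of the product operad $\cL^d$ are grids. An operation $(A_1,\dots,A_k)\to B$ with $k>0$ is a grid $W$ whose sides are shuffles of the sides of the $A_i$, with a map $\omega:W\to B$.

\begin{definition}
Let $\cN\subset\cL^d$ consist of the nullary operations and of the $(W,\omega)$ such that $(A_1,\dots,A_k)$ is a configuration in $W$.
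\end{definition}

\begin{theorem}\label{thmaction}
$\cN$ is a suboperad of $\cL^d$. For every multiplicative $d$-operad $\cO$, the diagram $\cO\theta$ is naturally an $\cN$-algebra, in which $(W,\omega)$ acts by $\omega_*\ev_W$ and the nullary operations are the $m_B$.
\end{theorem}

\begin{proof}
The formula is equivariant, and a unary operation acts by $\omega_*$. Consider the substitution of $(V,\beta:V\to A_1)$ in the first input of $(W,\omega)$. We add unused elements to the sides of $V$ so as to extend $\beta$ to a map $\tilde\beta:\tilde V\to A_1$ which is onto in each direction. Let $\tilde W$ be obtained from $W$ by replacing each element of a side of $A_1$ by its fibre in $\tilde V$. Let $\gamma:\tilde W\to W$ be the projection.

The family $(\tilde V,A_2,\dots,A_k)$ is a configuration in $\tilde W$. By Lemmas \ref{lemnatural} and \ref{lemsubstitution},
\begin{align*}
\ev_W(\beta_*\ev_V(g),f)&=\ev_W(\tilde\beta_*\ev_{\tilde V}(g),f)\\
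&=\gamma_*\ev_{\tilde W}(\ev_{\tilde V}(g),f)=\gamma_*\ev_{\tilde W}(g,f).
\end{align*}
When the inner operation is nullary, we read $\beta_*\ev_V(g)$ as $m_{A_1}$ and take $\tilde V=A_1$.

Deleting the unused elements from $\tilde W$ gives the composite in $\cL^d$. This composite therefore lies in $\cN$. By Lemma \ref{lemnatural}, it acts by $\omega_*\gamma_*\ev_{\tilde W}(g,f)$, as required.
\end{proof}

\begin{example}
For $d=1$, the condition says that no two letters occur in the pattern $1212$. We recover the operad used for \eqref{classical} in \cite{MS2,BB}. For $d=2$, the pair of words $(121,121)$ inserts the second cochain into the argument of the first. The pair $(1212,12)$ composes two cochains vertically, although their horizontal extents overlap. The pair $(121,212)$ is not an operation of $\cN$.
\end{example}

\section{Cofinality}\label{seccofinality}

\subsection{Statement of the result}

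\begin{definition}
Let $\cP_n(k)$ be the set of tuples $p=(<_1,\dots,<_n)$ of strict partial orders on $\{1,\dots,k\}$ such that any two distinct elements are comparable in at least one of them. We put $p\leq q$ if every relation of $q$ holds in $p$. Lexicographic substitution of orders makes $\cP_n$ an operad in posets.
\end{definition}

For $p\in\cP_{d+1}(k)$, we write $\lhd$ for the last order. Let $\cN_p(A_1,\dots,A_k;B)$ be the set of operations $(W,\omega)$ of $\cL^d$ such that, in each word $W^j$,
\begin{enumerate}
\item[(i)] if $a<_jb$, every occurrence of $a$ precedes every occurrence of $b$;
\item[(ii)] if $a\lhd b$, no occurrence of $b$ lies between two occurrences of $a$.
\end{enumerate}
If $a\lhd b$ and $A_a$ and $A_b$ are not separated, then (ii) forces $A_a$ to be nested in $A_b$. Hence $\cN_p\subset\cN$. Clearly $\cN_p\subset\cN_q$ for $p\leq q$.

Conditions (i) and (ii) survive when occurrences are deleted or repeated. So $\cN_p(-;B)$ is a $kd$-fold simplicial set. For the same reason, composition sends $\cN_p\times\cN_{p_1}\times\dots\times\cN_{p_k}$ to $\cN_{p(p_1,\dots,p_k)}$.

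The category of simplices of $\cN_p(-;B)$ consists of the operations with target $B$ which lie over $p$. It plays the role of the lifting categories of \cite{DG}.

\begin{theorem}\label{thmcofinal}
For all $k$ and $B$, both maps
\[
|\cP_{d+1}(k)|\longleftarrow\hocolim_{p\in\cP_{d+1}(k)}|\cN_p(-;B)|\longrightarrow|\cN(-;B)|
\]
are weak equivalences. Moreover, $|\cP_n|$ is an $E_n$-operad for every $n\geq1$.
\end{theorem}

\subsection{Contractibility of the lifting categories}

Consider a word $W=\coprod_{l\in I}A_l$ in a non-empty alphabet $I$. It defines a map from the multisimplex $\Sigma=\boxtimes_l\Delta[A_l]$ to $\cL(-;[0])$. A point of $|\Sigma|$ is a measure on $W$ which gives mass $1$ to every letter. Let $\Sigma_B$ be the pullback of $\cL(-;B)$ to $\Sigma$. The next lemma is the prismatic decomposition of \cite{MS2}.

\begin{lemma}\label{lemprism}
There is a homeomorphism $|\Sigma_B|\cong|\Sigma|\times\Delta^B$, natural in $W$ and $B$. Its second coordinate records the normalised masses of the fibres of $\omega$.
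\end{lemma}

\begin{proof}
The non-degenerate multisimplices of $\Sigma_B$ are the chains in the product poset $W\times B$ in which every letter occurs. So a point of $|\Sigma_B|$ is a measure on $W\times B$ which is supported on a chain and gives mass $1$ to every letter. Any two measures of equal mass on $W$ and $B$ are the marginals of exactly one measure supported on a chain. Taking marginals is therefore a continuous bijection of compact Hausdorff spaces.
\end{proof}

\begin{lemma}\label{lemcontractible}
Let $<$ and $\lhd$ be any two strict partial orders on a finite set $I$. Let $X(I)\subset\cL(-;[0])$ consist of the words in $I$ satisfying (i) and (ii) for these orders. Then $|X(I)|$ is contractible.
\end{lemma}

\begin{proof}
We use induction on the size of $I$. With at most one letter, $|X(I)|$ is a point. Otherwise, choose $i$ minimal for $\lhd$, and put
\[
I'=I\setminus\{i\},\qquad F=\{l\mid i\lhd l\}.
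\]

Let $W$ be a word in $X(I')$. A \emph{position} in $W$ is a place between two consecutive occurrences, or one of the two ends. It is \emph{allowed} if it lies after all occurrences of letters $a<i$ and before all occurrences of letters $b>i$. Since $<$ is transitive, the allowed positions form a non-empty interval. Call two allowed positions \emph{equivalent} if no letter of $F$ occurs between them.

By the minimality of $i$, to extend $W$ to a word of $X(I)$ is to choose a weakly increasing sequence of equivalent allowed positions. For fixed $W$, these extensions form a disjoint union of simplices, one for each equivalence class. Let $Z$ be the multisimplicial set of pairs consisting of a word in $X(I')$ and such a class. The map $|X(I)|\to|Z|$ realises a levelwise weak equivalence, so it is a weak equivalence.

It remains to show that $Z\to X(I')$ is a weak equivalence. If $F$ is empty, it is an isomorphism. Otherwise, by Quillen's Theorem A for the categories of simplices, it suffices to contract the pullback $Z_W$ over each multisimplex $\Sigma\to X(I')$, given by a word $W$.

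A class is determined by recording on which side of it each occurrence of a letter of $F$ lies. This is a monotone map from the subword of these letters to $[1]$. Applying Lemma \ref{lemprism} to this subword identifies $|Z_W|$ with a subspace of $|\Sigma|\times[0,\#F]$. The second coordinate is the \emph{$F$-mass}, that is, the total mass of the letters of $F$ lying on the left.

Let $t\in|\Sigma|$, and let $W_t\subset W$ be its support. Let $y_-$ and $y_+$ be the $F$-masses of the first and last allowed positions of $W_t$. A point $(t,y)$ describes either a cut between occurrences in $W_t$, or a cut between the two copies of a doubled occurrence. A cut of the second kind is allowed exactly when both positions adjacent to that occurrence are allowed. It follows that the fibre of $|Z_W|$ over $t$ is the interval $[y_-,y_+]$.

Choose one allowed position of $W$. It induces an allowed position in every $W_t$, so its $F$-mass is a continuous section of $|Z_W|\to|\Sigma|$. Moving linearly in the second coordinate retracts $|Z_W|$ onto this section. Hence $|Z_W|$ is contractible.
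\end{proof}

\subsection{Proof of cofinality}

\begin{proof}[Proof of Theorem \ref{thmcofinal}]
For $k=0$ all three spaces are points, so let $k>0$. Conditions (i) and (ii) concern each direction separately and do not involve $\omega$. By Lemma \ref{lemprism},
\[
|\cN_p(-;B)|\cong\prod_{j=1}^d\bigl(|X_j|\times\Delta^{B^j}\bigr),
\]
where $X_j$ is the multisimplicial set of Lemma \ref{lemcontractible} for the orders $<_j$ and $\lhd$. This product is contractible, so the left map is a weak equivalence.

For the right map we work in each multisimplicial degree. We must show that, for an operation $x=(W,\omega)$ of $\cN$, the poset
\[
\cP_x=\{p\mid x\in\cN_p\}
\]
is contractible. Write $a<^x_jb$ if all occurrences of $a$ precede all occurrences of $b$ in $W^j$. Write $a\lhd^xb$ if $A_a$ is nested in $A_b$. These orders define an element $p_x\in\cP_x$.

For $p\in\cP_x$, let $\rho(p)$ be obtained by replacing each $<_j$ by $<_j^x$ and keeping $\lhd$. Then $\rho$ is a monotone self-map of $\cP_x$ and $\rho(p)\leq p$. If $A_a$ is nested in $A_b$, then $a$ and $b$ are comparable for none of the $<_j$, and (ii) excludes $b\lhd a$. So $a\lhd b$, which shows that $\rho(p)\leq p_x$. The zigzag $id\geq\rho\leq p_x$ contracts $\cP_x$.

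For the last assertion we use the argument of \cite{Be1}. Let $\mathcal C$ be the operad of little $n$-cubes with pairwise disjoint closures. Shrinking the cubes shows that it is equivalent to the usual one. For $p\in\cP_n(k)$, let $\mathcal C_p\subset\mathcal C(k)$ be the set where the cube $a$ lies strictly before the cube $b$ in direction $j$ whenever $a<_jb$. These sets are open, convex and non-empty, and they are compatible with composition. We obtain maps of operads
\[
|\cP_n|\longleftarrow\hocolim_p\mathcal C_p\longrightarrow\mathcal C,
\]
of which the left one is a weak equivalence.

By \cite[Theorem A.3.1]{Lu}, a diagram of open subsets has the whole space as its homotopy colimit if, for each point, the indices of the subsets containing that point form a weakly contractible category. Here they form a poset with a least element, given by all the relations which hold at that point. So the right map is a weak equivalence too.
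\end{proof}

\subsection{Grids are cofinal}

The following fact is due to Cisinski and Maltsiniotis \cite{CM}. We include the short proof.

\begin{lemma}\label{lemgrids}
For every $T\in\Theta_d$, the category $\theta/T$ has contractible nerve. Consequently $\holim_{\Theta_d}X\to\holim_{\Delta^d}X\theta$ is a weak equivalence for every diagram $X$.
\end{lemma}

\begin{proof}
This is the category of simplices of the $d$-fold simplicial set $\Theta_d(\theta-,T)$. For $T=[n](T_1,\dots,T_n)$ we have
\[
\Theta_d\bigl(\theta([m],W'),T\bigr)=\coprod_{\phi:[m]\to[n]}\ \prod_{\phi(0)<l\leq\phi(m)}\Theta_{d-1}(\theta W',T_l).
\]
By induction on $d$, each product is weakly contractible as a functor of $W'$. So the projection to $\Delta[n]$ is a weak equivalence.
\end{proof}

\section{Deligne theorems}\label{secdeligne}

\subsection{The general case}

Let $\cB_d$ be the condensation of $\cN$, either in spaces or in complexes of $\Bbbk$-modules.

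\begin{theorem}\label{thmmain}
For every $d\geq1$, the operad $\cB_d$ is an $E_{d+1}$-operad. For every multiplicative $d$-operad $\cO$, it acts naturally on
\[
\Tot(\cO\theta)\simeq\holim_{\Theta_d}\cO .
\]
\end{theorem}

\begin{proof}
The second assertion follows from Theorem \ref{thmaction}, Lemma \ref{lemgrids} and facts (a) and (c) of Subsection \ref{subseccondensation}.

For the first, put $\xi_p(B)=\xi(\cN_p(-;B))$ and $\cB_p=\Tot\xi_p$. Composition in $\cN$ gives maps
\[
\cB_p\otimes\cB_{p_1}\otimes\dots\otimes\cB_{p_k}\to\cB_{p(p_1,\dots,p_k)}.
\]
Hence the objects $\coprod_{p_0\leq\dots\leq p_s}\cB_{p_0}$ form a simplicial operad. Its realisation is an operad $\mathcal H$ with $\mathcal H(k)=\hocolim_p\cB_p$. For complexes, the operad structure uses the shuffle map, and we read $|\cP_{d+1}|$ as the normalised chains of the nerve. We claim that there are weak equivalences of operads
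\begin{equation}\label{zigzag}
|\cP_{d+1}|\longleftarrow\mathcal H\longrightarrow\cB_d .
\end{equation}

Each $\xi_p(B)$ is contractible, by fact (b) and the proof of Theorem \ref{thmcofinal}. In spaces, $\cB_p$ is therefore weakly contractible. In complexes, the augmentation induces a quasi-isomorphism $\cB_p\to\Tot\Bbbk=\Bbbk$. These maps respect composition, since every natural map $\delta\to\Bbbk$ is a scalar multiple of the augmentation of $\delta$. This gives the left equivalence in \eqref{zigzag}.

The right map is induced by the inclusions $\cN_p\subset\cN$. By Theorem \ref{thmcofinal}, the diagram $\xi_k$ is connected to a constant diagram by objectwise weak equivalences. So is each $\xi_p$. By fact (a), the evaluations $\cB_d(k)\to\xi_k(*)$ and $\cB_p\to\xi_p(*)$ are weak equivalences. They identify the right map in arity $k$ with
\[
\hocolim_p\xi_p(*)\to\xi_k(*),
\]
which is a weak equivalence by Theorem \ref{thmcofinal}. The last assertion of that theorem completes the proof.
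\end{proof}

\subsection{The case of dg $d$-categories}

The \emph{Hochschild complex} of a dg $d$-category $C$ is $\holim_{\Theta_d}\End_C$. For $d=1$, its model $\Tot(\End_C\theta)$ is the usual normalised Hochschild complex. Theorem \ref{thmmain} and Example \ref{exstrict} give the higher Deligne conjecture.

\begin{corollary}
For every $d\geq1$ and every commutative ring $\Bbbk$, the Hochschild complex of a dg $d$-category over $\Bbbk$ is an $E_{d+1}$-algebra.
\end{corollary}

\subsection{The case $d=2$}

For a diagram of complexes $X$ over $\Theta_2$, the totalization considered in \cite{PS} is the product of the $X(S)$, each shifted by the number of edges of $S$. Its differential adds the signed sum of the cofaces of codimension one to the internal differential. The \emph{deformation complex} of a monoidal dg category $C$ is this totalization for the diagram $\End_C$ of Example \ref{exmonoidal}.

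\begin{corollary}
The deformation complex of a monoidal dg category is quasi-isomorphic to an algebra over the $E_3$-operad $\cB_2$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmmain}, we only need to check that this totalization is a homotopy limit. It equals $\Hom_{\Theta_2}(Q,X)$, where $Q(T)$ has as a basis all maps $S\to T$, placed in degree the number of edges of $S$. Thus $Q$ is a non-negatively graded complex of projective functors.

Let $T=[n](T_1,\dots,T_n)$, and filter $Q(T)$ by the number $m$ of children of the root of $S$. The associated graded complex is a sum over the maps $\phi:[m]\to[n]$. Each summand is a tensor product of unnormalised chain complexes of products of simplices, so its homology is $\Bbbk$. The first page of the spectral sequence is the unnormalised chain complex of $\Delta[n]$. Hence $Q$ is a projective resolution of the constant functor $\Bbbk$.
\end{proof}

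\subsection{Example: commutative algebras}

A commutative $\Bbbk$-algebra $\Lambda$ is a dg $d$-category with one cell in each dimension below $d$. We have
\[
\End_\Lambda([n_1],\dots,[n_d])=\Hom(\Lambda^{\otimes n_1\cdots n_d},\Lambda),
\]
so $\Tot(\End_\Lambda\theta)$ is Pirashvili's higher Hochschild complex \cite{Pi} for the sphere $S^1\wedge\dots\wedge S^1$. Its cohomology in degree $0$ is $\Lambda$. A derivation $v$ of $\Lambda$ is a cocycle of multidegree $(1,\dots,1)$.

The space of binary operations of an $E_{d+1}$-operad is equivalent to $S^d$. Its fundamental class gives a bracket of degree $-d$ on cohomology.

\begin{lemma}
For a derivation $v$ and $a\in\Lambda$, we have $[v,a]=\pm v(a)$.
\end{lemma}

\begin{proof}
Let $Y=|\cN(-;*)|$ in arity $2$, and let $Y_0\subset Y$ be the subcomplex where the two inputs are separated. The proof of Theorem \ref{thmcofinal}, restricted to the $p$ whose last order is empty, gives $Y_0\simeq|\cP_d(2)|\simeq S^{d-1}$. The space $Y\simeq S^d$ is obtained from $Y_0$ by attaching the two $d$-cells $(121,\dots,121)$ and $(212,\dots,212)$. So there is an exact sequence
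\[
0\to H_d(Y;\mathbb Z)\to\mathbb Z^2\to H_{d-1}(Y_0;\mathbb Z),
\]
whose last term is torsion-free. The fundamental class is therefore a primitive vector. It is also invariant up to sign under the exchange of the two cells. Hence both cells occur in it with coefficient $\pm1$.

The bracket $[v,a]$ lies in $\End_\Lambda(*)=\Lambda$, and is obtained by evaluating this cellular cycle on $v$ and $a$. A cell contributes only if each of its words contains the letter $1$ twice and the letter $2$ once. The only such non-degenerate cell is $(121,\dots,121)$. By \eqref{evaluation}, it gives $v(a)$.
\end{proof}

Take $\Bbbk\neq0$, $\Lambda=\Bbbk[x]$, $v=d/dx$ and $a=x$. The bracket is then $\pm1\neq0$. It would vanish if the action extended to an $E_{d+2}$-operad, since $S^d\to S^{d+1}$ is null-homotopic. The action of Theorem \ref{thmmain} therefore admits no such extension in general.

\end{document}
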